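\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{One-armed instability of neutron star merger remnants at arbitrarily small dark matter fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that dark matter cores can excite a one-armed ($m=1$) instability in the remnant of a binary neutron star merger, but only at a dark matter fraction $Y$ of about $10\%$. We show analytically that dark matter drives a one-armed instability with no threshold in $Y$. We expand the general relativistic field equations for small $Y$ about a rotating remnant that is stable on its own. The symmetry of an equal-mass merger leaves the bound levels of the scalar field with inverted populations, and these amplify an $m=1$ mode of the remnant. Near a sequence of resonant boson masses, the growth rate and the saturation amplitude of a weakly damped mode both scale as $Y^{1/2}$. For compact cores the growth rate reaches $Y^{1/3}$. We obtain the nonlinear waveform in closed form. At resonance, the height of its spectral peak is independent of $Y$, which sets only the width.
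\end{abstract}

\maketitle

\section{Introduction}

Since the detection of GW170817~\cite{GW170817}, gravitational waves (GWs) have been used to probe the interior of neutron stars (NSs). Future detectors aim to observe the remnant left by a merger as well. Its oscillations respond to all the matter it contains, including any dark matter (DM) carried by the two stars.

Ellis et al.~\cite{Ellis} used a mechanical model to argue that DM cores add peaks to the post-merger spectrum. Bezares, Vigan\`o and Palenzuela~\cite{BVP} then simulated mergers of fermion-boson stars in general relativity. At a boson-to-fermion mass ratio $Y=10\%$ they found a one-armed instability, with a GW line at half the frequency of the main peak. At $Y=5\%$ it did not fully develop within the run. They attributed it tentatively to the many-body interaction among the components, and noted that standard capture scenarios supply far less DM.

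Later studies of this instability have also been numerical. Di Giovanni et al.~\cite{DiGiovanni} found that bosonic clouds of a few tenths of a solar mass can turn the bar instability of a rotating NS into a one-armed one. Two-fluid mergers were simulated in Refs.~\cite{Emma,Giangrandi}. Small DM masses were reached by Bauswein et al.~\cite{Bauswein}, who treated the cores as test particles. Such particles cannot destabilize the fluid, and their strain is proportional to $Y$. A synchronization of scalar states with the radial modes of a NS has been seen in spherical symmetry~\cite{Lazarte}. One-armed modes also occur without DM~\cite{Paschalidis}, and they can outlive the $m=2$ mode~\cite{Radice}. To our knowledge, no earlier work gives a criterion for the DM-driven instability, its dependence on $Y$, or its fate as $Y\to0$.

Here we obtain all three, for the field equations and both DM models of Ref.~\cite{BVP}. The remnant is relativistic, may rotate rapidly, and has an arbitrary equation of state. The instability criterion turns out not to contain $Y$. Near resonance the $m=1$ strain is of order $Y^{1/2}$, and so exceeds the direct emission of the cores by a factor of order $Y^{-1/2}$. These are leading-order results of perturbation theory, under the hypotheses stated in Section~\ref{setup}.

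The mechanism is that of a maser, with the remnant as the cavity. The amplitude equations and their pulse solutions are familiar from quantum optics~\cite{Bonifacio,McCall}, and cube-root growth rates from beam-plasma theory~\cite{ONeil}. Level transitions in boson clouds around black holes have been studied when they are driven by GW emission~\cite{Arvanitaki,Lyu} or by a companion~\cite{Baumann}. Tidal resonances between a NS and a single small black hole are treated in Ref.~\cite{Legred}. What we add is that the merger itself prepares the inversion, and that the fluid mode releases it at a rate of order $Y^{1/2}$, whereas radiation alone gives a rate of order $Y$.

Section~\ref{setup} reduces the field equations to amplitude equations. Section~\ref{id} describes the resonances and the state left by the merger. Section~\ref{evol} solves for the dynamics and the radiation, and Section~\ref{disc} discusses the scope of the results. We set $G=c=1$. Indices $a,b$ are spacetime indices, and a bar denotes complex conjugation.

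\section{Setup}\label{setup}

\subsection{Evolution equations}

The action is
\begin{equation}
S=S_F-\sum_j\int d^4x\sqrt{-g}\left(\nabla^a\bar\Phi_j\nabla_a\Phi_j+\mu^2|\Phi_j|^2\right),
\label{action}
\end{equation}
where $S_F$ describes gravity and the fluid, and the boson mass is $m_b=\hbar\mu$. In the terminology of Ref.~\cite{BVP}, the interacting scalar field model (ISF) has one field for both cores. The non-interacting model (NISF) has one field per core.

\subsubsection{Bosonic matter}

The stress-energy tensor of each field is $T_{ab}[\Phi_j,\Phi_j]$, where
\begin{equation}
T_{ab}[f,f']=2\nabla_{(a}\bar f\,\nabla_{b)}f'-g_{ab}\left(\nabla\bar f\cdot\nabla f'+\mu^2\bar ff'\right).
\end{equation}
For any two solutions of the Klein-Gordon equation, the product
\begin{equation}
(f,f')=i\int_\Sigma dV\,n^a\left(\bar f\,\nabla_af'-f'\nabla_a\bar f\right)
\label{kg}
\end{equation}
is conserved, $n^a$ being the unit normal to the slice $\Sigma$. The total charge is $N=\sum_j(\Phi_j,\Phi_j)$ and the bosonic rest mass is $M_B=\mu N$. We define $Y=M_B/M_F$, with $M_F$ the rest mass of the fluid.

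On a stationary axisymmetric background the bound levels are $f_I\propto e^{-i\omega_It+ik_I\varphi}$, with $(f_I,f_J)=\delta_{IJ}$. We write
\begin{equation}
\Phi_j=\sum_Ic_{jI}f_I,\qquad n_I=\sum_j|c_{jI}|^2,
\end{equation}
and call $n_I$ the population of level $I$.

\subsubsection{Fermionic matter}

The background is the remnant without DM, after its bar deformation has decayed. We assume the following.

(i) It is stationary, axisymmetric, reflection symmetric and linearly stable. It has no ergoregion, and $-g_{tt}$ has a unique, non-degenerate minimum at the center.

(ii) It has an isolated $m=1$ mode, with frequency $\omega_0>0$ and damping rate $0\le\gamma\ll\omega_0$.

The metric perturbation of this mode is $Ah_{ab}+{\rm c.c.}$, with $h_{ab}\propto e^{-i\omega_0t+i\varphi}$. We normalize it so that its canonical energy~\cite{Friedman} is $s\omega_0|A|^2$, where $s=\pm1$. This normalization neglects relative terms of order $\gamma/\omega_0$.

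\subsection{Evolution formalism}

Consider two levels, $\up$ and $\dn$, with $k_\up=k_\dn+1$ and a small detuning
\begin{equation}
\Delta=\omega_\up-\omega_\dn-\omega_0 .
\end{equation}
Our last hypothesis excludes coincidences.

(iii) No other transition involving a populated level resonates with the mode. The response of the remnant to the remaining quadratic sources is bounded. These sources have frequencies $0$, $2\omega_0$, and the other beat frequencies of the populated levels.

Let $\epsilon=Y^{1/2}$. We take $A$, $c_{jI}$, $\Delta$ and $\gamma$ to be $O(\epsilon)$, and let the amplitudes vary on the time scale $1/\epsilon$. Their equations follow by averaging the action over the fast oscillations~\cite{Whitham}. This is equivalent to removing the secular terms from the second-order field equations.

The leading terms of the averaged action are $O(\epsilon^3)$. The second-order fields do not contribute to them, because they multiply the linearized equations. Three contributions remain.

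First, the quadratic action vanishes for constant amplitudes. Its part linear in their time derivatives is fixed by our normalizations to be $is\bar A\dot A+i\sum\bar c_{jI}\dot c_{jI}$.

Second, the terms of $S_F$ that are cubic in the mode are proportional to $e^{\pm i\varphi}$ or $e^{\pm3i\varphi}$. They integrate to zero.

Third, the scalar action changes by $\frac12\int\sqrt{-g}\,T^{ab}\delta g_{ab}$. By (iii), only the pair $(\up,\dn)$ survives the average. Its coefficient is
\begin{equation}
\kappa=-\frac12\int_{t=0}d^3x\sqrt{-g}\;h_{ab}\,T^{ab}[f_\up,f_\dn].
\label{kappa}
\end{equation}
Since $T^{ab}[f_\up,f_\dn]$ is conserved, a gauge transformation changes $\kappa$ by the time derivative of a quantity proportional to $e^{i\Delta t}$. This is $O(\Delta)$, so $\kappa$ is gauge invariant at our order. It depends on the remnant and on $\mu$, but not on $Y$. We assume $\kappa\neq0$, as is verified for an explicit star in Section~\ref{example}, and choose phases so that $\kappa>0$.

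Define the population difference and the coherence of the pair,
\begin{equation}
D=n_\up-n_\dn,\qquad Q=e^{-i\Delta t}\sum_jc_{j\up}\bar c_{j\dn}.
\end{equation}
The averaged Lagrangian is then
\begin{equation}
L=is\bar A\dot A+i\sum_{j,I}\bar c_{jI}\dot c_{jI}-\kappa\,(A\bar Q+\bar AQ).
\label{lag}
\end{equation}
It gives $is\dot A=\kappa Q$, together with
\begin{equation*}
i\dot c_{j\up}=\kappa Ae^{i\Delta t}c_{j\dn},\qquad i\dot c_{j\dn}=\kappa\bar Ae^{-i\Delta t}c_{j\up}.
\end{equation*}
The equation for $A$ is linear with a source, and its homogeneous part must reproduce the free decay of the mode. Restoring this term, we obtain
\begin{align}
\dot A&=-\gamma A-is\kappa Q,\label{eA}\\
\dot Q&=-i\Delta Q+i\kappa AD,\label{eQ}\\
\dot D&=4\kappa\,{\rm Im}(A\bar Q).\label{eD}
\end{align}
These equations hold for both DM models, with relative corrections $O(Y^{1/2})$. They imply
\begin{align}
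\frac{d}{dt}\left(D^2+4|Q|^2\right)&=0,\label{bloch}\\
\frac{d}{dt}\left(D+2s|A|^2\right)&=-4s\gamma|A|^2.\label{balance}
\end{align}

\section{Initial data}\label{id}

\subsection{Isolated remnant}\label{masses}

We first show that resonances exist. Only levels that are even under reflection in the equator are needed. Let $\omega_{\nu,k}$ be the $\nu$-th such frequency with azimuthal number $k$, and consider the spacing $\omega_{\nu,k}-\omega_{\nu,k-1}$ for $k\ge1$. It is a continuous function of $\mu$.

In the absence of an ergoregion, bound levels satisfy $0<\omega_I<\mu$. The spacing is therefore smaller than $\omega_0$ when $\mu\le\omega_0$.

As $\mu\to\infty$ the levels concentrate at the center, where the motion is harmonic. Let $\Omega_c$, $\Omega_r$ and $\Omega_z$ be the prograde, retrograde and vertical frequencies of small orbits. Up to a common constant and terms $O(1/\mu)$, the spectrum at $k\ge0$ is
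\begin{equation}
k\Omega_c+q(\Omega_c+\Omega_r)+2q'\Omega_z,\qquad q,q'=0,1,\dots
\end{equation}
The spacing thus tends to $\Omega_c$. By continuity, if
\begin{equation}
\omega_0<\Omega_c,
\label{cond}
\end{equation}
then every pair $(\nu,k)$, $(\nu,k-1)$ has a boson mass at which $\Delta=0$. Condition~\eqref{cond} is a natural one. The $m=1$ lines of simulated remnants lie at $1$--$2$~kHz~\cite{Radice}, while orbital frequencies inside them are around $2$~kHz~\cite{Bauswein} and increase toward the center.

\subsection{Binary fermion-boson stars}\label{sym}

The populations are constrained by a symmetry of the full nonlinear equations. Take two identical stars, and let $\mathcal R$ be the rotation by $\pi$ that exchanges them. The evolution preserves this symmetry, whatever the value of $Y$.

In the ISF model with the cores in phase, as in Ref.~\cite{BVP}, one has $\Phi\circ\mathcal R=\Phi$. Only even values of $k$ are then populated. In every pair of levels coupled by an $m=1$ mode, one level is therefore empty and $Q=0$. Each populated level has $D>0$ with its partners at $k-1$, and $D<0$ with its partners at $k+1$.

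In the NISF model one has $\Phi_1\circ\mathcal R=\Phi_2$, after a constant change of phase. The combinations $\Phi_\pm=(\Phi_1\pm\Phi_2)/\sqrt2$ leave the action~\eqref{action} unchanged. They contain only even and only odd $k$, respectively, so again $Q=0$. Their charges are
\begin{equation}
(\Phi_\pm,\Phi_\pm)=\frac N2\pm{\rm Re}\,(\Phi_1,\Phi_2)=\frac N2 ,
\end{equation}
because $(\Phi_1,\Phi_2)$ is conserved and vanishes for separated stars. Half of the DM thus stays in odd states, and the two cores can never both settle into the ground state. If the DM ends up in bound levels with $k\ge0$, it follows that
\begin{equation}
\sum_\nu\sum_{q\ge0}\left(n_{\nu,2q+1}-n_{\nu,2q}\right)=0 .
\end{equation}
Unless every term vanishes, there are pairs with either sign of $D$.

As an illustration, consider two well separated ground-state packets on a circular orbit of specific angular momentum $\ell$ in a harmonic well. They have $n_k\propto(\mu\ell)^k/k!$, so $D>0$ for all $1\le k<\mu\ell$.

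We denote the initial values for the resonant pair by $D_0$ and $Q_0$, and set $p=|D_0|/N$. As $Y\to0$ the scalar fields obey a linear equation during the merger, so $p$ becomes independent of $Y$. Any departure from the symmetry supplies a seed $Q_0\neq0$.

\section{Post-merger evolution}\label{evol}

\subsection{Dynamics}

\subsubsection{Linear growth}

The symmetric state is $A=Q=0$, $D=D_0$. By Eqs.~\eqref{eA} and \eqref{eQ}, perturbations proportional to $e^{\lambda t}$ satisfy
\begin{equation}
(\lambda+\gamma)(\lambda+i\Delta)=s\kappa^2D_0 .
\label{disp}
\end{equation}
If ${\rm Re}\,\lambda>0$, both factors lie in the open right half-plane, and their product cannot be zero or negative. Instability therefore requires
\begin{equation}
sD_0>0 .
\label{crit}
\end{equation}
When this holds, the right-hand side of Eq.~\eqref{disp} is $\sigma_0^2$, with
\begin{equation}
\sigma_0=\kappa\sqrt{\frac{pM_F}{\mu}}\;Y^{1/2}.
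\label{sigma0}
\end{equation}
For $\gamma=0$ the mode grows throughout the window $|\Delta|<2\sigma_0$, at the rate
\begin{equation}
\sigma=\sqrt{\sigma_0^2-\Delta^2/4}.
\label{sigma}
\end{equation}

Damping does not introduce a threshold. Let $\gamma>0$. At $\Delta=0$ the roots of Eq.~\eqref{disp} are real, and one of them is positive:
\begin{equation}
\lambda=\sqrt{\sigma_0^2+\gamma^2/4}-\gamma/2 .
\end{equation}
This root cannot cross the imaginary axis as $\Delta$ varies. Indeed, for $\lambda=iy$ the imaginary part of Eq.~\eqref{disp} gives $y=-\Delta$, and then the left-hand side vanishes.

Hence, for $\gamma>0$, condition~\eqref{crit} is necessary and sufficient for instability, however small $Y$ is. The rate is of order $Y^{1/2}$ when $\gamma,|\Delta|\lesssim\sigma_0$. By Section~\ref{sym}, in the ISF model the condition holds for every populated level: with its lower partner if $s=1$, and with its upper partner if $s=-1$. In the NISF model it selects the pairs with the appropriate sign of $D$.

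\subsubsection{Saturation}

Let $\gamma=0$ and $A(0)=0$. Equation~\eqref{balance} gives $D=D_0-2s|A|^2$. Differentiating Eq.~\eqref{eA} and setting $A=Be^{-i\Delta t/2}$, we find
\begin{equation}
\ddot B=\left(\sigma^2-2\kappa^2|B|^2\right)B .
\end{equation}
The force is central and $B(0)=0$, so $B$ moves along a line in the complex plane. The energy integral is
\begin{equation}
|\dot B|^2=\kappa^2|Q_0|^2+\sigma^2|B|^2-\kappa^2|B|^4,
\end{equation}
and the largest amplitude is given by
\begin{equation}
2\kappa^2|A|^2_{\max}=\sigma^2+\sqrt{\sigma^4+4\kappa^4|Q_0|^2}.
\end{equation}
Inside the window, every nonzero seed thus drives $|A|$ to at least $\sigma/\kappa$. For small seeds the motion approaches a train of pulses, the first of which is
\begin{equation}
|A|=\frac{\sigma}{\kappa}\,{\rm sech}\,\sigma(t-t_0),\quad
t_0=\frac1\sigma\ln\frac{4\sigma^2}{\kappa^2|Q_0|}.
\label{sech}
\end{equation}
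At exact resonance,
\begin{equation}
|A|_{\max}=\sqrt{pM_F/\mu}\;Y^{1/2}.
\label{amax}
\end{equation}
The whole population excess is then transferred, however weak the coupling. The exponent $1/2$ is optimal for a positive-energy mode fed by the DM, since the energy available is $O(Y)$.

The effect of self-gravity on this solution can be read off from the next order. For a single field, the new resonant terms are quadratic in the populations and in $x=|A|^2$. Along a pulse they reduce to a quadratic polynomial in $x$, while Eq.~\eqref{bloch} gives $|Q|^2=x(|D_0|-x)$. Conservation of the Hamiltonian then reads
\begin{equation*}
2\kappa\,{\rm Re}(A\bar Q)=s(\Delta'+\chi x)\,x,
\end{equation*}
where $\Delta'=\Delta+O(Y)$ and $\chi$ is a real constant. Since $\dot x=-2s\kappa\,{\rm Im}(A\bar Q)$, we obtain
\begin{equation}
\dot x^2=4x^2\left[\sigma_0^2-\kappa^2x-\tfrac14(\Delta'+\chi x)^2\right].
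\label{next}
\end{equation}
These terms displace the window without changing the largest growth rate. Equation~\eqref{amax} holds for $|\chi D_0|\ll\sigma_0$, which is always true at small enough $Y$.

\subsubsection{Away from resonance}

A slower instability needs no tuning of the boson mass. Let the remnant be viscous and rotate rigidly with angular velocity $\Omega_s$. Let $\Phi$, or each of $\Phi_\pm$, occupy a single level, so that the symmetric state is stationary. Take a populated level $\up$ and an empty level $\dn$, with $k_\up=k_\dn+1$ and spacing $\omega>0$. We assume that no other transition from a populated level has the same frequency.

A small coherence $Q$ sources an $m=1$ perturbation of frequency $\omega$. This perturbation carries off a power $\mathcal P|Q|^2$, where $\mathcal P$ does not depend on $Y$. It acts back on the two levels by a unitary mixing, so Eq.~\eqref{bloch} still holds. Energy conservation gives $\omega\dot D/2=-\mathcal P|Q|^2$. Combining the two relations,
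\begin{equation}
\frac{d|Q|}{dt}=\frac{D\,\mathcal P}{2\omega}\,|Q| .
\label{slow}
\end{equation}

The power is the sum of a non-negative GW flux and the power $\dot E$ absorbed by the star. For an $m=1$ perturbation the star gains angular momentum at the rate $\dot E/\omega$. By the first law it is therefore heated at the rate $\dot E(1-\Omega_s/\omega)$, which cannot be negative. Thus $\mathcal P>0$ whenever $\omega>\Omega_s$ and the perturbation dissipates or radiates at all.

A star with a non-degenerate pressure maximum at its center has $\Omega_s<\Omega_c$, and we saw that $\omega\to\Omega_c$ at large $\mu$. A core with a given $k\ge1$ and an empty lower partner is therefore unstable for all sufficiently large boson masses, at a rate proportional to $Y$.

\subsubsection{Compact cores}

The cores considered in Ref.~\cite{Bauswein} are small and self-bound. We treat them as two particles of mass $M_B/2$, on opposite sides of a circular equatorial orbit. The orbit has four-velocity $u^a$, specific angular momentum $\ell$ and angular velocity $\Omega(\ell)$, with $\Omega'=d\Omega/d\ell\ne0$. We now set $\Delta=\Omega-\omega_0$, neglect $\gamma$, and assume that no other mode is resonant.

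Varying the action of a particle with respect to the metric gives the coupling
\begin{equation}
w=-\frac{h_{ab}u^au^b}{2u^t}\bigg|_{t=\varphi=0}.
\end{equation}
With $\psi_j=\varphi_j-\omega_0t$, the resonant terms of the equations of motion are
\begin{gather}
\dot\varphi_j=\Omega(\ell_j),\qquad \dot\ell_j=2\,{\rm Im}\left(wAe^{i\psi_j}\right),\nonumber\\
is\dot A=\tfrac12M_B\,\bar w\left(e^{-i\psi_1}+e^{-i\psi_2}\right).
\end{gather}
A perturbation that breaks the symmetry has $\varphi_1=\Omega t+\theta$ and $\varphi_2=\Omega t+\pi-\theta$. In terms of $X=wAe^{i\Delta t}$, it obeys
\begin{align}
\dot X&=i\Delta X-sM_B|w|^2\theta,\nonumber\\
\ddot\theta&=2\Omega'\,{\rm Im}X-\Lambda\theta .
\end{align}
Here we have added a real constant $\Lambda=O(Y)$. It collects the non-resonant torques between the cores, both direct and mediated by the fluid. Eliminating $X$ gives
\begin{equation}
(\lambda^2+\Lambda)(\lambda^2+\Delta^2)=K\Delta,\quad K=-2s\Omega'M_B|w|^2 .
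\label{quartic}
\end{equation}

Suppose that $K\Delta>0$ and $|\Lambda\Delta|<|K|$. The left-hand side is then smaller than the right-hand side at $\lambda=0$, so there is a real positive root. Both $K$ and $\Lambda$ are proportional to $Y$. The unstable orbits therefore include an interval whose width \emph{does not shrink} as $Y\to0$, whatever the sign of $\Lambda$. At a fixed orbit in this interval the rate scales as $Y^{1/2}$.

Close to resonance the growth is faster. For $\Delta\sim Y^{1/3}$ the constant $\Lambda$ is negligible. Maximizing the real root over $\Delta$ gives $2\Delta\lambda^2=K$, hence $\lambda=|\Delta|$ and
\begin{equation}
\sigma_{\max}=\left(|\Omega'|\,|w|^2M_F\right)^{1/3}Y^{1/3}.
\label{cube}
\end{equation}
Because $\lambda$ is real, the one-armed pattern corotates with the cores. Its GW frequency is half that of their quadrupolar emission.

\subsection{An explicit remnant}\label{example}

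We now check the resonance condition and the coupling for a Newtonian $\Gamma=2$ polytrope. The star is taken to spin slowly. The spin separates the modes with different $m$ and is otherwise neglected. In units where the mass $M$ and radius $R$ equal one, the density and the interior potential are
\begin{equation}
\rho=\frac{\sin\pi r}{4r},\qquad U=-1-\frac{\sin\pi r}{\pi r},
\end{equation}
so that $\Omega_c^2=\pi^2/3=3.290$.

Consider the fundamental mode with $l=3$, $m=1$, which has $s=1$. Its displacement is $\xi=\nabla\eta/\omega_0^2$, where
\begin{gather}
-\nabla\cdot(\rho\nabla\eta)=\omega_0^2\,\delta\rho,\qquad \delta\rho=\frac\pi4(\eta-\delta U),\nonumber\\
\nabla^2\delta U=4\pi\,\delta\rho .
\label{mode}
\end{gather}
Let $\mathcal G$ be the $l=3$ Green operator of $-\nabla^2$, restricted to the star. Its kernel is positive. Its norm is $1/z^2$, where $z=5.76$ is the first positive zero of the spherical Bessel function $j_2$. Since $z>\pi$, the map
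\begin{equation*}
\delta\rho=\frac\pi4\sum_{q\ge0}(\pi^2\mathcal G)^q\,\eta
\end{equation*}
converges and preserves positivity. So does the inverse of the radial Sturm-Liouville operator in Eq.~\eqref{mode}. By the Perron-Frobenius (Jentzsch) theorem, the radial parts of $\delta\rho$ and $\delta U$ in the fundamental mode have no nodes.

The value of $\omega_0^2$ is the minimum of $\int\rho|\nabla\eta|^2/\int\bar\eta\,\delta\rho$. For the trial function $\eta=r^3Y_{31}$, the last two equations in \eqref{mode} give $\delta U=-V(r)Y_{31}$, with
\begin{equation}
V=\frac{7\pi}{3}j_3(\pi r)-r^3,\qquad V(1)=\frac{35}{\pi^2}-\frac{10}{3}.
\end{equation}
The numerator is $21I$, where
\begin{equation*}
I=\int_0^1\rho r^6dr=\frac{\pi^4-20\pi^2+120}{4\pi^5},
\end{equation*}
and the denominator is $7V(1)/4\pi$. Therefore
\begin{equation}
\omega_0^2\le\frac{12\pi I}{V(1)}=2.896<\Omega_c^2 ,
\end{equation}
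which proves condition~\eqref{cond}.

In the Newtonian limit, Eq.~\eqref{kappa} is $\mu$ times the matrix element of $\delta U$ between the two Schr\"odinger states. Take the nodeless states with $l=m=k$ and $l=m=k-1$. The radial integral cannot vanish, and the angular integral has modulus
\begin{equation}
\mathcal Y_k=\frac18\sqrt{\frac{21}{\pi}}\sqrt{\frac{2k}{2k+1}}\;\frac{2k-2}{2k+3}.
\end{equation}
Hence $\kappa\ne0$ for every $k\ge2$. This star has an infinite sequence of resonances with nonzero coupling.

To estimate the rates we use the trial function in place of the exact mode, with $\omega_0\simeq1.70$. The normalization $\int\rho|\xi|^2=1/2\omega_0$ multiplies it by $C=(\omega_0^3/42I)^{1/2}\simeq2.68$. We approximate the levels by oscillator states of width $b=(\mu\Omega_c)^{-1/2}$, and keep the quartic term of $U$ in their frequencies. This gives
\begin{gather}
\omega_k-\omega_{k-1}\simeq\Omega_c-\frac{\pi^2(2k+3)}{40\mu},\nonumber\\
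\langle k|r^{2q+1}|k-1\rangle\simeq\frac{b^{2q+1}\,\Gamma(k+q+\frac32)}{\sqrt{\Gamma(k+\frac32)\Gamma(k+\frac12)}}.
\end{gather}
The resonances lie at $\mu\simeq2.2\,(2k+3)$, and
\begin{equation}
\sigma_0\simeq C\,\mathcal Y_k\,\langle k|V|k-1\rangle\sqrt{\mu pY},
\end{equation}
where $V\simeq1.165r^3-1.187r^5+0.266r^7$. Table~\ref{tab} lists the first three resonances available in the ISF model.

\begin{table}[t]
\begin{tabular}{c|cc|cc}
$k$ & $\mu$ & $\sigma_0/\sqrt{pY}$ & $m_b\,[10^{-10}\,{\rm eV}]$ & $\sigma_0^{-1}\,[{\rm s}]$\\ \hline
2 & 15 & 0.03 & 3 & 0.5\\
4 & 24 & 0.09 & 5 & 0.2\\
6 & 33 & 0.13 & 7 & 0.1
\end{tabular}
\caption{{\em Analytic estimates for the $\Gamma=2$ polytrope.} The second and third columns use $M=R=1$. The last two take $M=2.7M_\odot$, $R=20$~km and $pY=10^{-4}$. The mode frequency is then $1.8$~kHz.}
\label{tab}
\end{table}

On dimensional grounds, the shifts due to self-gravity are of order $\mu pY$. For $pY\lesssim10^{-4}$ they are small compared with the detuning $\pi^2/20\mu$ of the neighboring transition, as hypothesis (iii) requires. This mode is weakly coupled, so the complete transfer~\eqref{amax} requires $pY\ll10^{-5}$. Above that value the peak amplitude should be taken from Eq.~\eqref{next}.

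\subsection{Gravitational wave radiation}

The mode radiates in the $|m|=1$ harmonics. We write its luminosity as $2\gamma_{\rm GW}\omega_0|A|^2$, which defines $\gamma_{\rm GW}$. Let $h^2$ be the average of $h_+^2+h_\times^2$ over the sky and over a cycle, at distance $r$. The luminosity is also $r^2\omega_0^2h^2/4$, so
\begin{equation}
h=\frac1r\sqrt{\frac{8\gamma_{\rm GW}}{\omega_0}}\;|A| .
\label{strain}
\end{equation}
For weak damping, Eq.~\eqref{sech} gives the waveform. It is a pulse of frequency $\omega_0+\Delta/2$ which rises and falls at the same rate. At resonance its peak strain is
\begin{equation}
h_{\max}=\frac1r\sqrt{\frac{8\gamma_{\rm GW}\,pM_F}{\mu\,\omega_0}}\;Y^{1/2}.
\end{equation}

The spectrum can be found for any damping $\gamma>0$. Set $\Delta=0$, and choose the phase of the seed so that $A$ is real. Equation~\eqref{bloch} allows us to write
\begin{equation}
sD=\mathcal S\cos\Theta,\qquad sQ=\tfrac i2\,\mathcal S\sin\Theta,
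\end{equation}
with $\mathcal S$ constant. Equations~\eqref{eA}--\eqref{eD} become
\begin{equation}
\dot\Theta=2\kappa A,\qquad \ddot\Theta+\gamma\dot\Theta=\kappa^2\mathcal S\sin\Theta .
\end{equation}
This is a damped pendulum, released from rest at an angle $\Theta_0\in(0,\pi)$ from its upright position. Its energy decreases, so it cannot pass over the top, and it comes to rest at $\Theta=\pi$. The first equation and Eq.~\eqref{balance} then give
\begin{equation}
\int_0^\infty\! A\,dt=\frac{\pi-\Theta_0}{2\kappa},\quad
\int_0^\infty\! A^2dt=\frac{\mathcal S+sD_0}{4\gamma}.
\end{equation}
The first integral is the Fourier amplitude at the center of the line. For a small seed, $\Theta_0\to0$ and $\mathcal S\to|D_0|$. The Fourier amplitude of the strain envelope and the radiated energy are then
\begin{equation}
\tilde h=\frac{\pi}{\kappa r}\sqrt{\frac{2\gamma_{\rm GW}}{\omega_0}},\qquad
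E_{\rm GW}=\frac{\gamma_{\rm GW}}{\gamma}\,\frac{\omega_0}{\mu}\,pM_B .
\label{peak}
\end{equation}
The height $\tilde h$ of the peak is \emph{independent of the DM fraction}, provided the remnant outlives the signal. Reducing $Y$ makes the signal longer and the line narrower.

Finally, a measured growth rate bounds the DM mass. Let $\sigma_{\rm obs}={\rm Re}\,\lambda>0$. The modulus of Eq.~\eqref{disp} gives $\kappa^2|D_0|\ge\sigma_{\rm obs}(\sigma_{\rm obs}+\gamma)$. Since $|D_0|\le N$,
\begin{equation}
M_B\ge\frac{\mu}{\kappa^2}\,\sigma_{\rm obs}\left(\sigma_{\rm obs}+\gamma\right).
\label{bound}
\end{equation}
For a given remnant and transition, this holds whatever the detuning and the populations.

\section{Discussion}\label{disc}

We have studied how a small amount of DM affects the $m=1$ modes of an otherwise stable merger remnant. The simulations of Ref.~\cite{BVP} exhibited a one-armed instability at $Y=10\%$. We find that DM drives one at arbitrarily small $Y$, under the criterion~\eqref{crit}, which the symmetry of the merger makes easy to satisfy. The growth rate scales as $Y$ away from resonance and as $Y^{1/2}$ near it. For compact cores it reaches $Y^{1/3}$, and the unstable orbits fill an interval that stays finite as $Y\to0$. The last result also gives a precise form to the three-body mechanism suggested in Ref.~\cite{BVP}. For compact cores, the test-particle approximation fails after a time of order $1/\sigma_{\max}$ near resonance, up to a logarithm of the seed.

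These results have limits. They are the leading terms of an asymptotic expansion, whose convergence we have not studied. They apply once the remnant is nearly axisymmetric. They do not describe the strongly barred stage at $Y=10\%$, nor the fast decay of the $m=2$ mode found there, and we do not claim that those runs lie in the regime treated here.

The resonant rates also require a weakly damped mode and a slowly evolving remnant. If $\gamma\gg\sigma_0$, the rate at resonance falls to $\sigma_0^2/\gamma$. If $\Delta$ drifts linearly through zero and $\gamma=0$, the linearized equations are those solved by Rosenbluth~\cite{Rosenbluth}, and one crossing multiplies $|Q|^2$ by $\exp(2\pi\sigma_0^2/|\dot\Delta|)$. A large gain thus needs $|\dot\Delta|\lesssim\sigma_0^2$. Moreover, $m=1$ modes are weak emitters~\cite{Radice}, and we make no claim of detectability.

A forecast would need $\kappa$, $\gamma$ and $\gamma_{\rm GW}$ for realistic remnants. All three can be computed from the modes of a star without DM. Simulations could test the theory directly, by checking that the resonant growth rate halves when $Y$ is divided by four, and that the scalar field moves between two adjacent levels while the $m=1$ signal grows.

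\begin{thebibliography}{99}
\bibitem{GW170817} B.~P. Abbott et al., Phys. Rev. Lett. {\bf 119}, 161101 (2017).
\bibitem{Ellis} J. Ellis et al., Phys. Lett. B {\bf 781}, 607 (2018).
\bibitem{BVP} M. Bezares, D. Vigan\`o and C. Palenzuela, arXiv:1905.08551.
\bibitem{DiGiovanni} F. Di Giovanni et al., arXiv:2206.00977.
\bibitem{Emma} M. Emma et al., Particles {\bf 5}, 273 (2022).
\bibitem{Giangrandi} E. Giangrandi et al., arXiv:2504.20825.
\bibitem{Bauswein} A. Bauswein, G. Guo, J.-H. Lien, Y.-H. Lin and M.-R. Wu, arXiv:2012.11908.
\bibitem{Lazarte} C. Lazarte, N. Sanchis-Gual and J.~A. Font, arXiv:2512.11044.
\bibitem{Paschalidis} V. Paschalidis, W.~E. East, F. Pretorius and S.~L. Shapiro, Phys. Rev. D {\bf 92}, 121502 (2015).
\bibitem{Radice} D. Radice, S. Bernuzzi and C.~D. Ott, Phys. Rev. D {\bf 94}, 064011 (2016).
\bibitem{Bonifacio} R. Bonifacio and G. Preparata, Phys. Rev. A {\bf 2}, 336 (1970).
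\bibitem{McCall} S.~L. McCall and E.~L. Hahn, Phys. Rev. {\bf 183}, 457 (1969).
\bibitem{ONeil} T.~M. O'Neil, J.~H. Winfrey and J.~H. Malmberg, Phys. Fluids {\bf 14}, 1204 (1971).
\bibitem{Arvanitaki} A. Arvanitaki and S. Dubovsky, Phys. Rev. D {\bf 83}, 044026 (2011).
\bibitem{Lyu} Z.-H. Lyu, R.-G. Cai and J. Liu, arXiv:2606.10776.
\bibitem{Baumann} D. Baumann, H.~S. Chia and R.~A. Porto, Phys. Rev. D {\bf 99}, 044001 (2019).
\bibitem{Legred} I. Legred and N. Yunes, arXiv:2610.33314.
\bibitem{Friedman} J.~L. Friedman, Commun. Math. Phys. {\bf 62}, 247 (1978).
\bibitem{Whitham} G.~B. Whitham, {\em Linear and Nonlinear Waves} (Wiley, New York, 1974).
\bibitem{Rosenbluth} M.~N. Rosenbluth, Phys. Rev. Lett. {\bf 29}, 565 (1972).
\end{thebibliography}

\end{document}
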